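\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Unbalanced configurations]{Unbalanced configurations of points and lines\\ via lifts and switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A geometric $(p_q,n_k)$ configuration consists of $p$ points and $n$ lines in the real projective plane, with exactly $q$ lines through each point and exactly $k$ points on each line. Berman, G\'evay and Pisanski asked for general existence results when $q\ne k$. Counting shows that $pq=nk$ and $p>(k-1)q$ are necessary. We prove that for each $k\ge2$ there is a constant $C(k)$ such that $pq=nk$ and $p\ge C(k)q$ are sufficient, for all $q\ge 2$. The configurations are connected and defined over $\Q$. If extra incidences are tolerated, then $p\ge 1000k^2q$ suffices for existence, which matches the Szemer\'edi--Trotter bound up to an absolute constant.
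\end{abstract}
\maketitle

\section{Introduction}
A basic problem about configurations of points and lines is to decide which parameters occur. For abstract incidence structures with $p$ points of degree $q$ and $n$ lines of size $k$, the asymptotic answer is known. Bras-Amor\'os and Stokes \cite{BS} show that for fixed $q$ and $k$, every sufficiently large solution of $pq=nk$ occurs. For fixed $k$ and large $q$, Wilson's theorem \cite{W} even reaches the extreme value $p=(k-1)q+1$. The problem is harder when the lines must be straight. There are $pq$ incidence conditions on only $2(p+n)$ coordinates, so almost all of the conditions have to be consequences of the others.

Most work has concerned the balanced case $q=k$, which is the main subject of Gr\"unbaum's book \cite{Gr}. The case $k=3$ is classical, and the last open value for $k=4$ was settled only recently; see \cite{Lu}. Berman, G\'evay and Pisanski \cite{BGP} proved that for every $k$, balanced geometric configurations exist for all large $n$. At the end of their paper they remark that ``very little is known about existence results on unbalanced configurations'', and ask for bounds or general results. The two standard constructions, a grid and its dual, have $k^q$ and $kq^{k-1}$ points. These are far above the counting bound, and their disjoint unions can miss infinitely many solutions of $pq=nk$.

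Section 2 sets up the tools: products, switchings and gluing. Our main result is that for each $k$, every solution of $pq=nk$ with $p\ge C(k)q$ is realized by a connected configuration of straight lines. This answers the question of \cite{BGP} for all pairs $(q,k)$, and the linear dependence on $q$ is optimal. We do not determine the growth of $C(k)$, which is at least quadratic. In the last section we show that quadratic growth is correct for the weaker notion in which extra incidences are ignored.

\section{Background}
Throughout, $q,k\ge 2$ are integers. A pair $(p,n)$ of positive integers is {\em admissible} if $pq=nk$. Equivalently, $p$ is a multiple of $k/\gcd(q,k)$ and $n=pq/k$.

\begin{defn}
A geometric $(p_q,n_k)$ configuration is a set of $p$ points and $n$ lines in $\PP^2(\R)$ such that each of the points lies on exactly $q$ of the lines, and each of the lines contains exactly $k$ of the points. It is connected if its incidence graph is connected, and rational if its elements are defined over $\Q$.
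\end{defn}

A generic rational projection $\PP^r\dashrightarrow\PP^2$ preserves distinctness, incidence and non-incidence among finitely many points and lines. So we are free to work in higher dimensions.

\begin{exm}\label{grid}
Let $S\subseteq\Q$ have $k$ elements. The grid $S^q$, with its axis-parallel lines, gives a configuration with $k^q$ points. The cross-ratios of $S$ can be prescribed, and the grid stays connected when one line is removed. The dual of a grid $T^k$ with $|T|=q$ has the same $q$ and $k$, and has $kq^{k-1}$ points.
\end{exm}

\subsection{Systems of $k$-point lines}
\begin{defn}
A $k$-system is a finite set $F\subseteq\PP^r(\Q)$, together with a nonempty set $\cL$ of lines, each containing exactly $k$ points of $F$. Let $\partial:\R^{\cL}\to\R^F$ send a line to the formal sum of its $k$ points. The system is
\begin{enumerate}
\item full, if $\partial\Z^{\cL}$ consists of all integer vectors whose coordinate sum is divisible by $k$;
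\item positive, if $\partial w=\one$ for some $w\in\R_{>0}^{\cL}$.
\end{enumerate}
\end{defn}

A solution of $\partial w=q\one$ with $w\in\{0,1\}^{\cL}$ is a configuration. A system is full exactly when all its points have the same class in $\Z^F/\partial\Z^{\cL}$. A full system is connected, since the coordinate sum over any component is divisible by $k$ on $\partial\Z^{\cL}$.

The {\em product} of $k$-systems $F$ and $F'$ in affine spaces is the $k$-system $F\times F'$ with lines $\ell\times\{f'\}$ and $\{f\}\times\ell'$; such products are studied in \cite{Ge}. A product of full systems is full, because two points which differ in only one factor have the same class.

\subsection{Switchings}
Write $(a,b)$ for the line $y=ax+b$. Adding a multiple of $(1,-x_j)$ to $(a,b)$ does not move the point of the line with abscissa $x_j$. So in the signed sum of lines
\begin{equation}\label{switch}
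\sum_{S\subseteq J}(-1)^{|S|}\Big[(a,b)+\sum_{j\in S}t_j(1,-x_j)\Big],
\end{equation}
the points with abscissa $x_j$ cancel in pairs, for every $j\in J$. This is the dual form of the classical switching components of tomography; see \cite{Ga}.

\subsection{Gluing}
Cutting and pasting are standard operations in the subject \cite{Gr}, \cite{BP}. The following lemma ensures that they create no unwanted incidences.

\begin{lem}\label{place}
Let $\lambda$ be a rational line. Let $\cX$ and $\cX'$ be finite sets of rational points and lines, neither having $\lambda$ as an element, which have the same points on $\lambda$. Then $\cX'$ can be moved by a rational collineation fixing $\lambda$ pointwise, so that the two sets share only their points on $\lambda$, and no point off $\lambda$ of either set lies on a line of the other.
\end{lem}
\begin{proof}
Take $\lambda$ as the line at infinity and translate $\cX'$. The translation vectors which must be avoided lie on finitely many lines.
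\end{proof}

\subsection{Main results}
The lines through one point of a configuration contain $(k-1)q+1$ points, so $p>(k-1)q$. We prove a converse.

\begin{thm}\label{main}
For every $k\ge2$ there is a constant $C(k)$ such that for every $q\ge2$ and every admissible $(p,n)$ with $p\ge C(k)q$, there is a connected rational geometric $(p_q,n_k)$ configuration.
\end{thm}

In \S 3 we treat any fixed $q$ by gluing grids. For large $q$, we construct in \S 4 a single full, positive $k$-system, and in \S 5 we place a column of lattice points over each of its points. We then solve $\partial w=q\one$ over $\R$, over $\Z$, and finally over $\{0,1\}$. This order of steps comes from design theory, in particular from Graver--Jurkat \cite{GJ} and Keevash \cite{K}. In \S 6 we compare the result with the Szemer\'edi--Trotter theorem.

\section{Gluing grids to dual grids}
As in the combinatorial setting of \cite{BS}, the sizes we construct are controlled by a numerical semigroup.

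\begin{prop}\label{fixed}
Fix $q,k\ge2$. For every sufficiently large admissible $(p,n)$ there is a connected rational geometric $(p_q,n_k)$ configuration.
\end{prop}
\begin{proof}
A {\em pattern} is a graph with four classes of vertices $A,L,B,P$, in which the vertices of $A\cup L$ have degree $k$, those of $B\cup P$ have degree $q$, and every edge has type $AL$, $PB$ or $AB$. Only edges of type $AB$ may be repeated. We first show that a connected pattern gives a connected rational configuration whose number of points is
\begin{equation}\label{weight}
|A|\,k^q+|B|\,(kq^{k-1}-1)+|P|.
\end{equation}

Represent $A\cup L$ by distinct rational lines, no three concurrent. For each edge of type $AL$, mark the intersection of the two lines. For each edge of type $AB$, mark a new point which lies on its $A$-line and on no other line. Next represent $B\cup P$ by points, chosen one at a time off all these lines and off every line through two earlier points. For each edge of type $PB$, draw the line through its two ends. For each edge of type $AB$, draw the line from its marked point to its $B$-point. Now each line of $A\cup L$ contains exactly $k$ points, each point of $B\cup P$ is on exactly $q$ lines, and every other element has exactly two incidences.

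For each line $\lambda$ of $A$, take a grid from Example~\ref{grid} which has $\lambda$ as a line, carrying the same $k$ marked points. Delete $\lambda$ from both figures and unite them using Lemma~\ref{place}. Each marked point on $\lambda$ then has $1+(q-1)$ lines, and no other element of the old figure gains an incidence. Dually, replace each point of $B$ by a dual grid with one point deleted. The result is a configuration with \eqref{weight} points. It is connected, because the pattern and the inserted pieces are connected.

Put $g=\gcd(q,k)$. Consider three patterns: $K_{k,k}$ on $A\cup L$; $K_{q,q}$ on $P\cup B$; and the pattern with $|A|=q/g$, $|B|=k/g$ and $g$ edges between each vertex of $A$ and each vertex of $B$. For these, \eqref{weight} equals $k/g$ times
\[
gk^q,\qquad gq^k,\qquad qk^{q-1}+kq^{k-1}-1.
\]
A prime dividing the first two numbers divides $g$, so it does not divide the third. Hence every large multiple of $k/g$ is the value of \eqref{weight} for a disjoint union of these patterns, with at least one of the third kind.

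It remains to connect the union. Start with a component of the third kind and attach the others one at a time. Take an edge $uv$ of type $AB$ in the part already built, with $u\in A$, and an edge $u'v'$ of the next component, with $u'\in A\cup P$. Replace them by $uv'$ and $u'v$. This gives a pattern with the same vertices, and one of the new edges has type $AB$. The two parts become one component, since $u'v'$ lay on a cycle.
\end{proof}

\section{A full, positive system}
Our starting point is the set of lattice points on $k$ vertical lines, as in Elekes' example for the Szemer\'edi--Trotter theorem \cite{E}. We cut it off along two parabolas, so that a line can miss any one of the columns while meeting all the others.

\begin{lem}\label{full}
For every $k\ge2$ there is a full $k$-system.
\end{lem}
\begin{proof}
Put $M=4k^3$, $N=8k^2M$, and
\[
\tau(x)=N+Mx^2,\qquad \beta(x)=-N-M(k+\tfrac32-x)^2.
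\]
Let $F_0$ consist of the integer points $(x,y)$ with $1\le x\le k$ and $\beta(x)\le y\le\tau(x)$, together with the points at infinity $u_j$ of slope $(j+\frac12)M$, for $1\le j\le 2k+1$. Let $\cL_0$ be the set of all lines containing exactly $k$ points of $F_0$.

Fix a column $x$. A line of integer slope $a$ through an integer point $(x,y)$ contains a point of $F_0$ in every other column, provided that
\begin{align}
|a-\tau'(x)|\le M/2\quad&\text{and}\quad -N/2\le y\le\tau(x)+k^2,\qquad\text{or}\label{top}\\
|a-\beta'(x)|\le M/2\quad&\text{and}\quad \beta(x)-k^2\le y\le N/2.\label{bottom}
\end{align}
Indeed, under \eqref{top} its ordinate in column $x+d$, $d\ne0$, is at most
\[
\tau(x+d)-Md^2+M|d|/2+k^2\le\tau(x+d),
\]
and at least $-N/2-(2k+2)Mk\ge -N$. The case \eqref{bottom} is symmetric.

Let $G=\Z^{F_0}/\partial\Z^{\cL_0}$, and let $\phi_x(y)\in G$ be the class of $(x,y)$. Let $T$ be the shift $y\mapsto y+1$, and put
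\[
R_x(T)=\prod_{1\le j\le k,\ j\ne x}(1-T^{x-j}).
\]
The extreme coefficients of this Laurent polynomial are $\pm1$, and its extreme exponents differ by at most $k^2$. Apply \eqref{switch} with $J=\{1,\ldots,k\}\setminus\{x\}$, $x_j=j$, $t_j=1$, and $a=\tau'(x)$ or $a=\beta'(x)$. Both values of $a$ are multiples of $M$, so none of the lines involved contains any $u_j$. By \eqref{top} and \eqref{bottom}, we obtain the recurrence $R_x(T)\phi_x=0$ wherever all its arguments lie in $[-N/2,\tau(x)]$, or all lie in $[\beta(x),N/2]$. These two cases cover every instance of the recurrence in column $x$. So $\phi_x$ extends uniquely to a solution $\phi_x:\Z\to G$.

We claim that
\begin{equation}\label{psi}
\psi(a,b):=\sum_{x=1}^k\phi_x(ax+b)=0\qquad\text{for all }a,b\in\Z.
\end{equation}
Since $R_x(T)$ divides $R_x(T^x)$, the function $\psi$ satisfies the recurrence $\prod_xR_x$ in each of its two variables. This recurrence has order at most $k^3$ and extreme coefficients $\pm1$. For $0\le a,b\le k^3$ the line $(a,b)$ is in $\cL_0$, so $\psi(a,b)=0$. The claim follows.

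Now take the line through $(x,\tau(x)+i)$ and $u_j$, where $1\le i\le k^2$ and $j\in\{2x-1,2x\}$. By \eqref{top} it belongs to $\cL_0$: it has $k-1$ finite points of $F_0$, and $u_j$. Comparing its relation with \eqref{psi} gives $\phi_x(\tau(x)+i)=[u_j]$. Constants satisfy the recurrence $R_x$, so $\phi_x$ is constant, with value $[u_{2x-1}]=[u_{2x}]$. In the same way, for $1\le z\le k$ and $x=k+1-z$, the lines joining $(x,\beta(x)-1)$ to $u_{2z}$ and $u_{2z+1}$ satisfy \eqref{bottom}, and give $[u_{2z}]=[u_{2z+1}]$. Hence all points of $F_0$ have the same class.
\end{proof}

\begin{prop}\label{base}
For every $k\ge2$ there is a full, positive $k$-system.
\end{prop}
\begin{proof}
Move $F_0$ into an affine plane. Every power $F_0^r$ is full, and we show that it is positive for large $r$. Since $F_0$ is full, $\partial$ is surjective over $\R$, so $U=\partial(\R_{>0}^{\cL_0})$ is an open cone. Choose $a\in U$ with all coordinates in $(0,1)$, and put $b=\one-a$. On $F_0^r$,
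\[
\one=\big(a\otimes\one^{\otimes(r-1)}+b^{\otimes r}\big)+\sum_{j=2}^r b^{\otimes(j-1)}\otimes a\otimes\one^{\otimes(r-j)}.
\]
On each copy of $F_0$ in direction $j\ge2$, the $j$-th term is a positive multiple of $a$. On each copy in direction $1$, the first term is $a+sb$ with $0<s\le(\max b)^{r-1}$, which lies in $U$ when $r$ is large. So for every $j$, the $j$-th term is the image of strictly positive weights on the lines in direction $j$.
\end{proof}

\section{Lifts, shells, and switchings}
Fix a full, positive $k$-system $(F,\cL)$. After projecting, translating and scaling, we may assume that $0\in F\subseteq\Z^2$, and that the coordinates of the points of $F$ have no common factor. Since $\partial$ is surjective and $F$ is positive, there is $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
[1-\eta,1+\eta]^F\subseteq\partial\big([0,2]^{\cL}\big).
\end{equation}
Here the upper bound $2$ is automatic for nonnegative weights.

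\subsection{Lifting the system}
Let $V=\R^3$ be the space of affine functions $v(f)=v_0+v_1f_1+v_2f_2$, with the norm $|v|^2=v_0^2+\rho^2(v_1^2+v_2^2)$. For $f\in F$ write
\[
v(f)=\nu_f\langle v,e_f\rangle,\qquad |e_f|=1,\qquad \nu_f=\big(1+(f_1^2+f_2^2)/\rho^2\big)^{1/2}.
\]
No two of the $e_f$ are proportional. Fix $\rho$ so large that $\nu_f<1+\eta/10$ and $\langle e_f,e_g\rangle>0$ for all $f,g\in F$. For $c\in V$ and real $Y>0$, define
\[
P=\{(f,y)\in F\times\Z:\ |y-c(f)|\le Y\nu_f\}\subseteq\Z^3.
\]
Fix $c$ outside a countable union of hyperplanes, so that the numbers $|y-c(f)|/\nu_f$ are distinct. Then points enter $P$ one at a time as $Y$ grows. Thus $|P|$ takes every large integer value, and $|P|=2Y\sum_f\nu_f+O(1)$. In this section $Y$ is large, and implied constants do not depend on $Y$.

Put $K=\{v: |\langle v,e_f\rangle|\le1\text{ for all }f\in F\}$. A {\em section} is a point $v\in\Z^3\cap(c+YK)$. Its graph over $F$ is a copy of the system $F$ inside $P$.

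For $\ell\in\cL$, identify $\ell\cap\Z^2$ affinely with $\Z$. Let $x_1,\ldots,x_k$ be the coordinates of the points of $F$ on $\ell$, and let $\nu_1,\ldots,\nu_k$ be the corresponding values of $\nu_f$. A {\em lift} of $\ell$ is the graph over $\ell$ of a function $ax+b$, with $(a,b)\in\Z^2$, whose points over $x_1,\ldots,x_k$ all lie in $P$. A lift contains no other point of $P$. So $P$, with the set $H$ of all lifts, is a $k$-system. Every point is on $O(Y)$ lifts, and $|H|=O(Y^2)$.

\begin{lem}\label{box}
There is $\kappa>0$ with the following property. For every lift $l=(a,b)$ there are signs $\epsilon_1,\ldots,\epsilon_k$ such that
\[
l_S(t)=(a,b)+\sum_{i\in S}t_i(1,-x_i)
\]
is a lift, for all $S\subseteq\{1,\ldots,k\}$ and all $t\in\Z^k$ with $1\le\epsilon_it_i\le\kappa Y$.
\end{lem}
\begin{proof}
The lifts of $\ell$ are the integer points of $c|_\ell+YZ$, where
\[
Z=\{(a,b):|ax_i+b|\le\nu_i\text{ for }1\le i\le k\}.
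\]
The $2k$ bounding lines are distinct tangents to one ellipse, the image of the unit ball of $V$. So the centrally symmetric polygon $Z$ has $2k$ sides, and is therefore a sum of segments $\sum_i[-\kappa_i,\kappa_i](1,-x_i)$ with all $\kappa_i>0$. Write $l=c|_\ell+\sum s_i(1,-x_i)$ with $|s_i|\le\kappa_iY$, and choose $\epsilon_i$ with $\epsilon_is_i\le0$. Take $\kappa$ to be the least $\kappa_i$, over all $i$ and $\ell$.
\end{proof}

\subsection{Real and integer solutions}
By Archimedes' theorem, the uniform measure on a sphere in $\R^3$ projects to a uniform measure on every axis. This lets us cover $P$ almost evenly by sections, up to the very ends of the columns.

\begin{lem}\label{real}
There is $C_1$ such that for every $C_2>C_1$ there is $\delta>0$ with the following property. If $Y$ is large and $C_1q\le|P|\le C_2q$, then $\partial w=q\one$ for some $w\in[\delta,\frac12]^H$.
\end{lem}
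\begin{proof}
For small $\varepsilon>0$ let $\Sigma=\{v\in K:1\le|v|^2\le1+\varepsilon\}$. If $|t|\le1$, the plane $\langle v,e_f\rangle=t$ meets the shell $1\le|v|^2\le1+\varepsilon$ in a region of area $\pi\varepsilon$. Intersecting with $K$ removes the parts lying in the caps $|\langle v,e_g\rangle|>1$, for $g\ne f$. Each cap has diameter $O(\sqrt\varepsilon)$ and lies in a slab of thickness $\varepsilon$ which meets the plane at a fixed nonzero angle. So the slice of $\Sigma$ has area $\pi\varepsilon+O(\varepsilon^{3/2})$, uniformly in $t$.

For $z=(f,y)\in P$, let $m(z)$ be the number of sections in $c+Y\Sigma$ whose graph contains $z$. The solutions $v\in\Z^3$ of $v(f)=y$ form a translate of a plane lattice of covolume $\rho^2\nu_f$. The slices of $\Sigma$ are Boolean combinations of boundedly many convex sets of bounded diameter, so area estimates the number of lattice points with error $O(Y)$. Put $\mu=\pi\varepsilon Y^2/\rho^2$. If we fix $\varepsilon$ small enough, then for large $Y$,
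\[
|\mu/m(z)-1|\le\eta/3\qquad\text{for all }z\in P.
\]

Let $\deg z$ be the number of lifts through $z$. As $\deg z=O(Y)$ and $q\ge|P|/C_2$, there is a constant $\delta\in(0,\frac14]$ with $\delta\deg z\le\eta q/3$ for all $z$. Then
\[
d(z)=\Big(1-\frac{\delta\deg z}{q}\Big)\frac{\mu}{m(z)}\in[1-\eta,1+\eta].
\]
For each section $v\in c+Y\Sigma$, \eqref{eta} gives weights $w^v$ in $[0,2]$ on the lines of its graph, such that $\partial w^v$ is the restriction of $d$ to that graph. The vector
\[
w=\delta\one+\frac q\mu\sum_vw^v
\]
satisfies $\partial w=q\one$ and $w\ge\delta$. The sections containing a given lift are collinear in $V$, so $O(Y)$ of them occur in the sum. Hence $w\le\delta+C'q/Y$, where $C'$ does not depend on $C_1$ or $C_2$. This is at most $\frac12$ if $C_1$ is large.
\end{proof}

\begin{lem}\label{integer}
For large $Y$ the following hold.
\begin{enumerate}
\item There is a set $\cN\subseteq H$ which connects all of $P$ and has $O(1)$ lines through each point.
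\item Let $E\ge1$. If $e\in\Z^P$ has coordinate sum divisible by $k$, and $|e(z)|\le E$ for all $z$, then $e=\partial h$ for some $h\in\Z^H$ with $\sum_{l\ni z}|h_l|=O(E)$ for all $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I_f$ be the segment $\{c+te_f:|t|\le Y\}$. Since $|\langle e_f,e_g\rangle|<1$ for $g\ne f$, a lattice point $v$ at bounded distance from $I_f$ is a section as soon as $|v(f)-c(f)|\le Y\nu_f$. So for every $z=(f,y)\in P$ there is a section $v_z$ through $z$ at bounded distance from $I_f$.

Call two lattice points of $V$ adjacent if they agree at some point of $F$. The lattices $\Lambda_g=\{v\in\Z^3:v(g)=0\}$, $g\in F$, generate $\Z^3$. Indeed, $\Lambda_0$ contains the two coordinate functions, so $\Lambda_0+\Lambda_g$ contains the constants $g_1$ and $g_2$, and these constants have no common factor as $g$ varies. Hence lattice points at bounded distance from each other are joined by a chain of adjacent lattice points which stays within bounded distance of them.

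Apply this to $v_z$ and $v_{z'}$, where $z,z'$ are consecutive points of the column over $f$. We can arrange that the chain consists of sections. To do so, fix $g\ne f$ and $u\in\Lambda_g$ with $u(f)\ne0$, and translate the chain by a sufficiently large fixed multiple of $\pm u$, with the sign that moves its values at $f$ toward $c(f)$. The translated endpoints are adjacent to $v_z$ and $v_{z'}$. The sections $v_z$ for the middle points of the columns are all within bounded distance of $c$, so they too are joined by bounded chains of sections.

Let $\cS$ be the set of all sections used. They lie within bounded distance of $\bigcup I_f$. Along $I_f$ the value $v(g)$ changes at the nonzero rate $\nu_g\langle e_f,e_g\rangle$, so each point of $P$ lies on $O(1)$ graphs from $\cS$. Let $\cN$ be the set of lines in these graphs. Since $F$ is connected, (1) follows.

Join two points of $P$ when they lie on a common graph from $\cS$. This gives a connected graph of bounded degree; choose a spanning tree and orient its edges. Modulo $k$, the vector $e$ is a combination of the differences $z-z'$ along the edges of the tree, with coefficients in $[0,k)$. The remainder is $\sum_z s_z\cdot kz$, with integers $s_z=O(E)$. Since $F$ is full, each $z-z'$ and each $kz$ is the image of a bounded integer combination of the lines of one graph from $\cS$. Each graph is used for boundedly many of these terms, which proves (2).
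\end{proof}

\subsection{From weights to lines}
Fix a line $\ell_0\in\cL$.

\begin{prop}\label{dense}
Let $C_2>C_1$. If $q$ is sufficiently large and $(p,n)$ is admissible with $C_1q\le p\le C_2q$, then there is a connected rational geometric $(p_q,n_k)$ configuration. It contains two lifts of $\ell_0$ which can be removed together without disconnecting it.
\end{prop}
\begin{proof}
Choose $Y$ with $|P|=p$, and take $w$ from Lemma~\ref{real}. Let $X_0\subseteq H$ contain each $l$ independently with probability $w_l$. We use the bounded differences inequality \cite{M}: if changing the $i$-th of a finite set of independent random variables changes a function $\Phi$ of them by at most $c_i$, then $\Phi$ deviates from its mean by at least $s$ with probability at most $2\exp(-2s^2/\sum c_i^2)$. With probability tending to $1$, it shows that every point is on $q+O(Y^{0.6})$ lines of $X_0$, and that $X_0$ has at least a constant times $Y^2$ lifts of $\ell_0$.

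For $l\in H$ and $t$ in the box of Lemma~\ref{box}, equation \eqref{switch} gives
\begin{equation}\label{replace}
\partial l=\sum_{S\ne\emptyset}(-1)^{|S|+1}\partial l_S(t).
\end{equation}
Let $\sigma=\pm1$. Call $t$ {\em good} for $(l,\sigma)$ if the $2^k$ lines $l_S(t)$ are distinct and, for $S\ne\emptyset$,
\[
l_S(t)\in X_0\iff\sigma(-1)^{|S|+1}=-1.
\]
The lines are distinct for all but $O(Y^{k-1})$ values of $t$, and in that case $t$ is good with probability at least $\delta^{2^k}$. If $|S|\ge2$, a given line equals $l_S(t)$ for $O(Y^{k-2})$ values of $t$. If $|S|=1$, the bound is $O(Y^{k-1})$, and only $O(Y)$ lines occur. So for the number of good $t$ we have $\sum c_i^2=O(Y^{2k-1})$, and this number is at least half its mean except with probability exponentially small in $Y$. We may therefore fix $X_0$ with the two properties above, and with at least $\gamma Y^k$ good values of $t$ for every $(l,\sigma)$, where $\gamma>0$ is constant.

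Put $X=X_0\cup\cN$, and identify $X$ with its indicator vector. Then $e=q\one-\partial X$ has coordinates $O(Y^{0.6})$ and sum $pq-k|X|$, which is divisible by $k$. By Lemma~\ref{integer}, $e$ is a sum of $O(Y^{1.6})$ terms $\sigma\partial l$, with each point involved in $O(Y^{0.6})$ terms.

We process these terms in turn, keeping a set $W$ of frozen lines. Initially $W=\cN$. A point is {\em heavy} if it lies on at least $Y^{0.9}$ frozen lines. For the term $\sigma\partial l$, choose a good $t$ such that
\begin{enumerate}
\item no $l_S(t)$ with $S\ne\emptyset$ is frozen;
\item for all $i$ and all $S\not\subseteq\{i\}$, the point of $l_S(t)$ over $x_i$ is not heavy.
\end{enumerate}
For each $S\ne\emptyset$, reverse the membership of $l_S(t)$ in $X$, and freeze this line. Outside $W$ the sets $X$ and $X_0$ always agree. So by \eqref{replace}, this step adds $\sigma\partial l$ to $\partial X$.

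We check that such a $t$ exists. At every stage $|W|=O(Y^{1.6})$, so there are $O(Y^{0.7})$ heavy points. By (2), a heavy point gains a frozen line only when it lies on the line $l$ being processed. So every point is on $O(Y^{0.9})$ frozen lines. Each line $l_{\{i\}}(t)$ passes through a point of $l$. Hence the number of values of $t$ excluded by (1) with $|S|=1$, by (1) with $|S|\ge2$, and by (2), is
\[
O(Y^{0.9}Y^{k-1})+O(Y^{1.6}Y^{k-2})+O(Y^{0.7}Y^{k-1})<\gamma Y^k.
\]

At the end $\partial X=q\one$, so $(P,X)$ projects to a $(p_q,n_k)$ configuration. It contains $\cN$, which connects $P$, and it still has many lifts of $\ell_0$ outside $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Enlarge $C_1$ to a multiple of $k$, and take $C_2=kC_1$. Suppose Proposition~\ref{dense} applies for $q\ge q_0$. Proposition~\ref{fixed} handles the finitely many $q<q_0$, once $C(k)$ is large enough.

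Let $q\ge q_0$, and let $(p,n)$ be admissible with $p\ge C_1q$. Let $s$ be the largest integer with $s\equiv1\pmod{k-1}$ and $sC_1q\le p$. Then $C_1q\le p/s\le C_2q$. So $p$ is a sum of $s$ multiples of $k/\gcd(q,k)$ in the interval $[C_1q,C_2q]$, and Proposition~\ref{dense} gives a configuration for each summand.

We join these pieces $k$ at a time, by a switch of the kind used in \cite{Gr}. Given $k$ pieces, remove from each a lift of $\ell_0$, leaving it connected. Let $x_1,\ldots,x_k$ be the coordinates of the points of $\ell_0$. Move the $j$-th piece projectively so that the points of its removed line become $(x_1,j),\ldots,(x_k,j)$, and add the $k$ lines $x=x_i$. We insert the pieces one at a time using Lemma~\ref{place}, counting the points $(x_i,j)$, the lines $x=x_i$ and the horizontal lines still to be used as elements of $\cX$. The result is a connected configuration, and the numbers of points add. Each newly used piece retains a second removable lift of $\ell_0$, so the result can be joined to $k-1$ further pieces. Since $s\equiv1\pmod{k-1}$, this uses up all the pieces.
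\end{proof}

\section{Connection to the Szemer\'edi--Trotter theorem}
In this section we determine the dependence on both parameters when extra incidences are allowed.

\begin{defn}
A weak $(p_q,n_k)$ configuration consists of $p$ distinct points and $n$ distinct lines in $\PP^2(\R)$, with a chosen set of incident pairs in which each point occurs $q$ times and each line occurs $k$ times.
\end{defn}

Szemer\'edi and Trotter \cite{ST} proved that $p$ points and $n$ lines have at most $c_0((pn)^{2/3}+p+n)$ incidences, for an absolute constant $c_0$. We record the standard consequence.

\begin{prop}\label{lower}
There is an absolute constant $c>0$ such that every weak $(p_q,n_k)$ configuration has $p\ge ck^2q$. In particular, $C(k)\ge ck^2$ in Theorem~\ref{main}.
\end{prop}
\begin{proof}
Put $I=pq=nk$. If $q,k\ge4c_0$, then $I\le2c_0(I^2/qk)^{2/3}$, so $p\ge k^2q/(2c_0)^3$. If $k<4c_0$, use $p>(k-1)q$. If $q<4c_0$, use $n>(q-1)k$, which gives $p>k^2/2$.
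\end{proof}

\begin{thm}\label{weak}
For all $q,k\ge2$ and all admissible $(p,n)$ with $p\ge1000k^2q$, there is a rational weak $(p_q,n_k)$ configuration.
\end{thm}
\begin{proof}
The hypothesis is equivalent to $n\ge1000q^2k$, so by duality we may assume $q\ge k$.

Let $\Gamma_m$ be the graph with vertices $P_i^r$ and $L_j^s$, for $i,j\in\{1,2\}$ and $0\le r,s<m$, in which $P_i^r$ is adjacent to $L_j^s$ when $|r-s|=ij$. The edges with $|r-s|=2$ form a perfect matching of $\Gamma_4$. A perfect matching of $\Gamma_9$ is given by the following pairs $rs$:
\[
\begin{array}{c|l}
P_1L_1&01,\ 10\\
P_1L_2&20,\ 31,\ 42,\ 53,\ 68,\ 75,\ 86\\
P_2L_1&13,\ 24,\ 42,\ 57,\ 68,\ 75,\ 86\\
P_2L_2&04,\ 37
\end{array}
\]
Concatenating these, for every $m\ge31$ we get a perfect matching of $\Gamma_m$ which begins with a copy of the matching of $\Gamma_4$.

Put $Y=\lfloor p/4k\rfloor\ge250kq$. For each of the $k$ odd integers $x\in(0,2k)$, take a block of $4Y$ points, with abscissa $\pm x$ or $\pm2x$ and integer ordinate in $[0,Y)$. For each of the $q$ odd integers $a\in(2q,4q)$, take a block of $4Y$ lines, with slope $\pm a$ or $\pm2a$ and integer intercept in $[0,Y)$. The blocks are disjoint.

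Fix $x$ and $a$, and put $t=ax<8kq$. Each residue class modulo $t$ in $[0,Y)$ has the form $\{y_0+rt:0\le r<m\}$ with $m\ge31$. For each edge $P_i^rL_j^s$ of the matching of $\Gamma_m$, write $r-s=\sigma ij$. For both signs $\epsilon$, choose the incidence between the point $(\epsilon ix,\,y_0+rt)$ and the line of slope $\sigma\epsilon ja$ and intercept $y_0+st$. This matches the two blocks perfectly. Doing so for all $x$ and $a$ gives a weak configuration with $4kY$ points and $4qY$ lines.

We still need $p'=p-4kY<4k\le4q$ points and $n'=p'q/k<4q$ lines. Take the points at infinity of $p'$ of the $4q$ slopes, and the horizontal lines at heights $0,\ldots,n'-1$. A height $y<n'$ satisfies $y<2ax$, so it has $r\in\{0,1\}$ for every pair of blocks. Consequently, for each slope $\alpha\in\{\pm a,\pm2a\}$, the line $(\alpha,y+2ax)$ has a chosen incidence with a point of height $y$ in block $x$.

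There are $n'k=p'q$ pairs $(y,x)$. Assign $q$ of them to each new point. If $(y,x)$ is assigned to the point of slope $\alpha$, drop the incidence just described. Instead, pair its line with that point at infinity, and its point with the horizontal line at height $y$. The old degrees do not change. Each new line receives one point from each of the $k$ blocks. Each new point receives $q$ distinct lines, because for fixed $a$ the numbers $y+2ax$ are distinct.
\end{proof}

\vskip .1in
\noindent{\bf Concluding Remarks and Questions}
\begin{enumerate}
\item By duality, for fixed $q$ every admissible pair with $n\ge C(q)k$ is realized by a connected rational configuration.

\item The value of $C(k)$ produced by our proof is very large, and we have not estimated it. Does Theorem~\ref{main} hold with $C(k)=O(k^2)$? Theorem~\ref{weak} does not show this, since its lines contain more than $k$ of its points. It does show that any obstruction must come from the requirement that there be no extra incidences, or from connectedness.

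\item How small can a full, positive $k$-system be? A construction of size polynomial in $k$ would be a first step toward a polynomial bound on $C(k)$ for large $q$.
\end{enumerate}

\end{document}
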